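\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true, linkcolor=purple, urlcolor=purple, citecolor=purple]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\res}{\upharpoonright}
\newcommand{\bv}[1]{[\![#1]\!]}
\DeclareMathOperator{\supp}{supp}

\title{Equivalence of generics for limit iterations is hyperfinite}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Smythe proved that the relation of producing the same generic extension is hyperfinite on the Cohen reals over a countable model $M$. We prove the same for the product of an arbitrary forcing with Cohen forcing, and for every nontrivial finite support iteration of limit length, provided that the $\omega_1$ of the extension is not inaccessible in $M$. We also prove it for all countable support iterations of atomless proper forcings of limit length. Assuming large cardinals, the proviso cannot be removed. The main tool is a fair division procedure along a locally finite graph.
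\end{abstract}

\maketitle

\section{Introduction}

Fix a countable transitive model $M$ of $\mathsf{ZFC}$. For a forcing $\bP\in M$, the $M$-generic filters form a Polish space $\mathrm{Gen}^\bP_M$, which carries the countable Borel equivalence relation
\[
G\equiv^\bP_M G'\quad\Longleftrightarrow\quad M[G]=M[G'].
\]
The case of Cohen forcing $\bC=2^{<\omega}$ appeared in work of Clemens, Coskey and Dworetzky \cite{CCD}. Smythe \cite{Smy22} began the general theory and asked for which forcings this relation is \emph{hyperfinite}, that is, the union of an increasing sequence of Borel equivalence relations with finite classes.

For $\bC$, hyperfiniteness was recently established in \cite{Smy26}, by an argument credited there to GPT-6. It is also known for Prikry forcing, by Calderoni and Sinapova \cite{CS}; for Sacks, Miller, Laver and Namba forcing and forcings which add no reals, by De Bondt \cite{DB}; and for Mathias forcing, by Weltsch \cite{Wel}. It fails for random forcing $\bR$ \cite{Smy22}, and Chen \cite[Corollary 5.4]{Chen} showed that an iteration ending in random forcing never even gives an essentially free relation.

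We show that the theorem for $\bC$ remains true when the Cohen real is preceded by an almost arbitrary forcing, and that this is an instance of a general fact about limits of iterations. Call $\bP\in M$ \emph{accessible} if there is no $G\in\mathrm{Gen}^\bP_M$ for which $\omega_1^{M[G]}$ is strongly inaccessible in $M$. Every forcing which preserves $\omega_1$ is accessible. If $M$ has no inaccessible cardinal, then every forcing in $M$ is accessible.

\begin{theorem}\label{thm:main}
The relation $\equiv^\bP_M$ is hyperfinite whenever $\bP$ is, in $M$, one of the following:
\begin{enumerate}
\item a product $\bQ\times\bC$, where $\bQ$ is any accessible forcing;
\item an accessible finite support iteration of limit length, cofinally many of whose iterands are forced to contain two incompatible conditions;
\item a countable support iteration of limit length, all of whose iterands are forced to be proper and atomless.
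\end{enumerate}
\end{theorem}

The theorem of \cite{Smy26} is case (1) with $\bQ$ trivial. Nothing is assumed about $\equiv^\bQ_M$, so that, for example, $\equiv^{\bR\times\bC}_M$ is hyperfinite. Case (2) includes all accessible finite support products of infinitely many nontrivial forcings, and the usual iteration for Martin's Axiom. Combined with Chen's result, (2) and (3) show that a finite or countable support iteration of random forcing, of length $\delta>0$, gives a hyperfinite relation exactly when $\delta$ is a limit ordinal.

One would like (1) to hold for every $\bQ$ over every $M$. Granted large cardinals, this is false.

\begin{theorem}\label{thm:counter}
Suppose that some countable transitive model of $\mathsf{ZFC}$ has a Woodin cardinal with a measurable cardinal above it. Then there are a countable transitive model $M$ of $\mathsf{ZFC}$ and a forcing $\bQ\in M$ such that $\equiv^{\bQ\times\bC}_M$ is not hyperfinite.
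\end{theorem}

Some large cardinal hypothesis is needed here, since by Theorem \ref{thm:main} any such $M$ has an inaccessible cardinal. We have not determined the exact strength.

The argument of \cite{Smy26} applies the generic asymptotic separation theorem of Conley, Jackson, Marks, Seward and Tucker-Drob \cite{CJMST} inside $M$, which is possible because Cohen forcing is the category algebra of a Polish space. We keep the final step of that argument, a passage to a subrelation of index at most two, but obtain the separation differently. Neighboring generic filters divide a linear order $\Lambda\in M$ between them, and each $z\in\Lambda$ determines an independent set, consisting of the filters whose share contains $z$. In any one extension only countably many $z$ fail to give large enough sets, and accessibility lets us choose $\Lambda$ so that it stays uncountable.

\section{Automorphisms and names}

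By \cite[Lemma 2.7]{Smy22}, we may replace $\bP$ by its Boolean completion $\bB$ in $M$. Joins and complete subalgebras are always meant in the sense of $M$. Write $X=\mathrm{Gen}^\bB_M$ and $\equiv$ for $\equiv^\bB_M$. By the Vop\v{e}nka--H\'ajek theorem (see \cite[Theorem 2.16]{Smy22}), the equivalence class of $G\in X$ is
\[
[G]=\{f''G: f\in\mathrm{Aut}^M(\bB)\},
\]
where $\mathrm{Aut}^M(\bB)$ is the automorphism group of $\bB$ in $M$. In particular, $[G]\in M[G]$. Names will do the work which Borel codes do in \cite{Smy26}.

\begin{definition}
A function $\varphi$ on $X$ is \emph{named} if there is a $\bB$-name $\tau\in M$ with $\varphi(G)=\tau^G$ for all $G\in X$. A relation $R$ on $X$ is \emph{named} if it is contained in $\equiv$ and the function $G\mapsto R(G)=\{G':G\,R\,G'\}$ is named. A sequence $(R_n)$ of such relations is \emph{named} if $G\mapsto(R_n(G))_{n\in\omega}$ is named.
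\end{definition}

The identity function is named, as is every constant function with value in $M$.

\begin{lemma}\label{lem:named}
\leavevmode
\begin{enumerate}
\item If a single formula defines $\psi(G)$ in $M[G]$, for every $G$, from the values at $G$ of finitely many named functions, then $\psi$ is named.
\item If $\varphi$ is named, then so is $G\mapsto\varphi\res[G]$.
\item Named relations are Borel.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the maximal principle. Part (2) follows from it, since the evaluation of names is absolute. For (3), let $b_f$ be the Boolean value of ``$f''\dot G\in R(\dot G)$''. Then $G\,R\,G'$ if and only if $b_f\in G$ and $G'=f''G$ for one of the countably many $f\in\mathrm{Aut}^M(\bB)$.
\end{proof}

Thus an absolute recursion, carried out on each class $[G]$ from named data and a well-ordering in $M$, has a named result. We use this without further comment.

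For a complete subalgebra $\bA$ of $\bB$, let $\pi_\bA(b)$ be the least element of $\bA$ above $b$. The map $\pi_\bA$ preserves joins, and $\pi_\bA(a\wedge b)=a\wedge\pi_\bA(b)$ for $a\in\bA$. Forcing with the quotient over the countable model $M[G\cap\bA]$ shows that
\begin{equation}\label{eq:proj}
\pi_\bA(b)\in G\quad\Longleftrightarrow\quad\exists G'\in X\,(b\in G'\text{ and }G'\cap\bA=G\cap\bA).
\end{equation}
We say that $\bB$ is \emph{atomless over} $\bA$ if below every nonzero element there are disjoint $b_0,b_1$ with $\pi_\bA(b_0)\wedge\pi_\bA(b_1)\neq0$. Equivalently, $\bA$ forces the quotient to be atomless.

\begin{lemma}\label{lem:split}
Suppose that $\bB$ is atomless over $\bA$, that $S\in M$, and that $u\neq0$ forces $S$ to be countable. Then there is a family $(u_s)_{s\in S}\in M$ of pairwise disjoint elements below $u$ such that $\pi_\bA(u_s)=\pi_\bA(u)$ for all $s$.
\end{lemma}

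\begin{proof}
Write $\pi=\pi_\bA$. Let $K$ be $M$-generic for $\bA$ with $\pi(u)\in K$, and work in $M[K]$. The quotient forcing $\{b\leq u:\pi(b)\in K\}$ is atomless, so it has an infinite antichain. By the Erd\H{o}s--Tarski theorem \cite[Theorem 7.15]{Jech}, the least $\theta$ such that it has no antichain of size $\theta$ is regular and uncountable. The quotient therefore preserves $\theta$. Since it makes $S$ countable, $|S|<\theta$, so it has an antichain indexed by $S$.

Back in $M$, take $\bA$-names $(\dot v_s)_{s\in S}$ which $\pi(u)$ forces to be such an antichain, and let
\[
u_s=\pi(u)\wedge\bigvee_{b\leq u}\big(\bv{\dot v_s=\check b}\wedge b\big).
\]
As $\pi(u)\wedge\bv{\dot v_s=\check b}\leq\pi(b)$, we have $\pi(u_s)=\pi(u)$. If $s\neq t$, then $\pi(u)\wedge\bv{\dot v_s=\check b}\wedge\bv{\dot v_t=\check c}$ is disjoint from $\pi(b\wedge c)$, and hence from $b\wedge c$. So $u_s\wedge u_t=0$.
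\end{proof}

\section{Markers and asymptotic separation}

Let $H$ be a named graph on $X$. An element $b\in\bB$ is \emph{$H$-independent} if no two $H$-adjacent filters both contain $b$. This can be expressed in $M$: it says that $b$ forces that no neighbor of $\dot G$ contains $b$.

\begin{definition}
$\bB$ has the \emph{marker property} if for every named sequence $(H_n)$ of locally finite graphs and every nonzero $p\in\bB$, there is a sequence $(b_n)\in M$ such that each $b_n$ is $H_n$-independent, and some $G\in X$ contains $p$ and contains $b_n$ for infinitely many $n$.
\end{definition}

The next lemma is a form of asymptotic separation. Its proof adapts the familiar construction of finite sets with disjoint boundaries from sparse markers; compare Conley and Miller \cite{CM} and \cite[Theorem 4.8]{CJMST}.

\begin{lemma}\label{lem:sep}
Suppose that $\bB$ has the marker property. Let $H$ be a named locally finite graph, and $F$ a named equivalence relation whose classes are $H$-cliques. Then there is a named equivalence relation $F'\supseteq F$ with finite classes such that each $H$-clique meets at most two $F'$-classes.
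\end{lemma}

\begin{proof}
Distances and closed balls $B(x,r)$ refer to the path metric of $H$. Let $R_n=10^{n+1}$, and let $H_n$ join distinct points at distance at most $6R_n$.

In $M$, well-order the set $\mathcal S$ of sequences $(b_n)$ in which each $b_n$ is $H_n$-independent. By the marker property, the elements $\bigwedge_m\bigvee_{n\geq m}b_n$, for $(b_n)\in\mathcal S$, form a predense set, which every $x\in X$ must meet. So we may let $(b^x_n)$ be the first member of $\mathcal S$ such that some point in the $H$-component of $x$ contains $b^x_n$ for infinitely many $n$. It depends only on that component. Put
\[
X_n=\{x\in X:b^x_n\in x\}.
\]
Distinct points of $X_n$ are more than $6R_n$ apart, and every component has a point which lies in $X_n$ for infinitely many $n$.

For finite $C\subseteq X$, let $e_m(C)$ be the union of $C$ with those balls $B(y,3R_m)$, $y\in X_m$, which meet $C$. Every point of $e_m(C)$ is within $6R_m$ of $C$. The balls $B(y,3R_m)$, $y\in X_m$, are pairwise disjoint, so each is contained in or disjoint from $e_m(C)$. For $x\in X_n$, define the \emph{piece} $C_{n,x}$ to be the $F$-saturation of
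\[
e_0e_1\cdots e_{n-1}(B(x,R_n)).
\]
Saturation adds only points at distance $1$, and $1+\sum_{j<m}6R_j\leq R_m-1$ for every $m$. Hence:
\begin{enumerate}
\item[(a)] $B(x,R_n)\subseteq C_{n,x}\subseteq B(x,2R_n-1)$;
\item[(b)] if $m<n$ and $y\in X_m$, then $B(y,2R_m)$ is contained in or disjoint from $C_{n,x}$.
\end{enumerate}
For (b), note that $B(y,3R_m)$ is contained in or disjoint from $e_m\cdots e_{n-1}(B(x,R_n))$, and that the remaining steps only add points within $R_m-1$ of this set.

By (a), the pieces are finite, each lies in one component, and they cover $X$. Let two points be $F'$-equivalent if they belong to exactly the same pieces. Then $F'$ is named, has finite classes, and contains $F$.

Say that a piece \emph{cuts} a clique $T$ if it meets $T$ without containing it. Suppose that $C_{m,y}$ cuts $T$, with $m$ least. Then $T\subseteq B(y,2R_m)$. By (a), no other piece of level $m$ meets $T$, and by (b), no piece of higher level cuts $T$. So at most one piece cuts $T$, and $T$ meets at most two $F'$-classes.
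\end{proof}

We can now finish as in \cite{Smy26}.

\begin{theorem}\label{thm:criterion}
If $\bB$ has the marker property, then $\equiv^\bB_M$ is hyperfinite.
\end{theorem}

\begin{proof}
Outside $M$, enumerate $\mathrm{Aut}^M(\bB)$ as $\{f_i:i\in\omega\}$, and let $T_n(G)=\{f_i''G:i<n\}$. Let $F_0$ be equality on $X$. Given a named equivalence relation $F_{n-1}$ with finite classes, join distinct $G,G'$ if $G\,F_{n-1}\,G'$, or if $G'=(f_jf_i^{-1})''G$ for some $i,j<n$. This graph is named and locally finite, and each $T_n(G)$ is a clique. Lemma \ref{lem:sep} gives a named $F_n\supseteq F_{n-1}$ with finite classes such that each $T_n(G)$ meets at most two of them.

The $F_n$ are Borel, so $F=\bigcup_nF_n$ is a hyperfinite subrelation of $\equiv$. Any three points of $[G]$ lie in some $T_n(G)$, so two of them are $F$-equivalent. Thus each $\equiv$-class consists of at most two $F$-classes. Finite index extensions of hyperfinite relations are hyperfinite \cite[Proposition 1.3(vii)]{JKL}.
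\end{proof}

\section{Fair division along a graph}

To produce markers, we want independent elements of $\bB$ with large projection to a given subalgebra. The analogous Borel problem can be unsolvable: Marks \cite{Marks} found two aperiodic countable Borel equivalence relations with no disjoint Borel complete sections. We therefore construct a whole family of candidates, only finitely many of which fail at any one point.

Let $\lambda$ be an infinite cardinal of $M$. Let $\Lambda=\Lambda_\lambda$ be the set of functions $\lambda\to2$ in $M$, ordered lexicographically, and let $D=D_\lambda$ consist of those which have a last $1$. Whenever $z<z'$ in $\Lambda$, there is $d\in D$ with $z<d\leq z'$: follow $z'$ up to and including its first difference from $z$, and continue with zeros.

A \emph{$D$-interval} is a set $\{z\in\Lambda:d\leq z<d'\}$, where $d,d'\in D\cup\{\pm\infty\}$. A set $q\subseteq D$ of size $m-1$ divides $\Lambda$ into $m$ consecutive $D$-intervals, its \emph{cells}. For each $Z\subseteq\Lambda$ of size $m$, there is such a $q$ with one point of $Z$ in every cell.

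The halving step in the next proof is the one used in the cake cutting protocol of Even and Paz \cite{EP}.

\begin{lemma}\label{lem:cake}
Let $H$ be a named locally finite graph. Let $U\in M$ be an antichain in $\bB$, each of whose members decides the $H$-degree of $\dot G$ and forces $D$ to be countable. Let $(\bA_u)_{u\in U}\in M$ be complete subalgebras over which $\bB$ is atomless. Then there is a named function $I$, whose values are $D$-intervals, such that the elements $b^z=\bv{\check z\in I(\dot G)}$, for $z\in\Lambda$, satisfy:
\begin{enumerate}
\item each $b^z$ is $H$-independent and lies below $\bigvee U$;
\item if $u\in U$, $G\in X$ and $\pi_{\bA_u}(u)\in G$, then $\pi_{\bA_u}(b^z)\in G$ for all but finitely many $z\in\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k_u$ be the degree decided by $u$. Using Lemma \ref{lem:split} and choice in $M$, take pairwise disjoint elements $u_q\leq u$, indexed by the sets $q\subseteq D$ of size $2^{k_u}-1$, with $\pi_{\bA_u}(u_q)=\pi_{\bA_u}(u)$. Let $Y$ be the set of $G\in X$ which contain some $u_q$. This element is unique, and we write $q(G)=q$. If $G\in Y$ has degree $k$, then $q(G)$ has $2^k$ cells.

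Fix well-orderings of $\bB$ and $[\bB]^2$ in $M$. Let $\chi(G)$ be the first element of $G$ which belongs to no other filter within $H$-distance $2$ of $G$. It exists by local finiteness. Distinct points at distance at most $2$ have different values of $\chi$. So if the edge $\{G,G'\}$ is given the color $\{\chi(G),\chi(G')\}$, then distinct edges with a common endpoint have different colors.

We treat the edges of $H\res Y$ by transfinite recursion on their colors. At every stage, each $G\in Y$ holds a block of $2^j$ consecutive cells of $q(G)$, where $j$ is at least the number of untreated edges at $G$. Initially it holds all of its cells. When $\{G,G'\}$ is treated, each of the two blocks has an even number of cells. Let $d\in q(G)$ and $d'\in q(G')$ be the points which bisect them. Label the endpoints so that either $d<d'$, or $d=d'$ and $\chi(G)$ precedes $\chi(G')$. Then $G$ keeps the lower half of its block and $G'$ keeps the upper half of its block. These halves are disjoint. Each block changes only finitely often, so it is well defined at limit stages.

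Let $I(G)$ be the union of the final block of $G$ if $G\in Y$, and $\emptyset$ otherwise. Then $I$ is named and takes disjoint values at adjacent points, which gives (1).

For (2), let $Z\subseteq\Lambda$ have size $2^{k_u}$, and choose $q$ with one point of $Z$ in each cell. If $u_q\in G'$, then $I(G')$ includes a cell of $q$, so it meets $Z$. Thus $u_q\leq\bigvee_{z\in Z}b^z$, and
\[
\pi_{\bA_u}(u)=\pi_{\bA_u}(u_q)\leq\bigvee_{z\in Z}\pi_{\bA_u}(b^z).
\]
So if $\pi_{\bA_u}(u)\in G$, then $\pi_{\bA_u}(b^z)\notin G$ for fewer than $2^{k_u}$ values of $z$.
\end{proof}

By the forcing theorem, (1) and (2) can be expressed in $M$ as properties of a name for $I$. We may therefore apply the lemma recursively, or to many sets of data at once, inside $M$.

\section{Proof of hyperfiniteness}

Let $\bP=\bP_\delta$ be an iteration as in case (2) or (3) of Theorem \ref{thm:main}, and identify conditions with their images in $\bB$. For $\alpha\leq\delta$, let $\bB_\alpha$ be the complete subalgebra corresponding to $\bP_\alpha$, and write $\pi_\alpha=\pi_{\bB_\alpha}$. Then $\pi_\alpha(p)=p\res\alpha$ for $p\in\bP$.

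For each $\alpha<\delta$, $\bB$ is atomless over $\bB_\alpha$. Indeed, every $p\in\bP$ has two incompatible extensions which agree with it below $\alpha$. In case (2), use a nontrivial iterand beyond $\alpha$ and the support of $p$. In case (3), use the iterand at $\alpha$.

\begin{theorem}\label{thm:fs}
In case (2) of Theorem \ref{thm:main}, $\bB$ has the marker property.
\end{theorem}

\begin{proof}
Let $(H_n)$ and $p\in\bP$ be given. Take a generic $G\ni p$ and let $\kappa=\omega_1^{M[G]}$. In $M$, $\kappa$ is regular and uncountable but not inaccessible, so there is a least cardinal $\lambda<\kappa$ with $2^\lambda\geq\kappa$. It is infinite, and $2^{<\lambda}<\kappa$ by regularity. After strengthening $p$, we may thus assume that
\[
p\Vdash\text{``$D_\lambda$ is countable and $\Lambda_\lambda$ is uncountable''.}
\]
This is our only use of accessibility.

For $u\in\bP$, let $\alpha(u)<\delta$ be the least ordinal with $\supp(u)\subseteq\alpha(u)$, so that $u\in\bB_{\alpha(u)}$. In $M$, we recursively choose antichains $U_n$ and names for functions $I_n$. Let $U_n\subseteq\bP$ be a maximal antichain below $p$ whose members decide the $H_n$-degree of $\dot G$ and, if $n>0$, the value $I_{n-1}(\dot G)$. Obtain $I_n$ and $(b^z_n)_{z\in\Lambda}$ from Lemma \ref{lem:cake}, applied to $H_n$, $U_n$ and $\bA_u=\bB_{\alpha(u)}$.

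For $G\ni p$, let $u_n(G)$ be the member of $U_n\cap G$, and let $\alpha_n(G)=\alpha(u_n(G))$. Call $z\in\Lambda$ \emph{good for $G$} if
\[
\pi_{\alpha_n(G)}(b^z_n)\in G\quad\text{for all }n\in\omega.
\]
By Lemma \ref{lem:cake}(2), each $n$ excludes only finitely many $z$, and the sequence of these finite sets lies in $M[G]$. As $\Lambda$ is uncountable in $M[G]$, some $z$ is good for $G$. Fix $z\in\Lambda$ and $p'\leq p$ forcing that $z$ is good for $\dot G$. The sequence $(b^z_n)_{n\in\omega}$ is in $M$, and $b_n^z$ is $H_n$-independent, so it remains to prove the following.

\begin{claim}
$p'$ forces that $b^z_n\in\dot G$ for infinitely many $n$.
\end{claim}

Otherwise there are $r\leq p'$ in $\bP$ and $m\in\omega$ such that $r\wedge b^z_n=0$ for all $n\geq m$. Among the pairs $(G,n)$ with $r\in G$ and $n\geq m$, choose one for which $\supp(r)\cap\alpha_n(G)$ is as large as possible. This can be done because $\supp(r)$ is finite. Let $\alpha=\alpha_n(G)$, and let $\beta$ be the least element of $\supp(r)\setminus\alpha$, or $\delta$ if there is none.

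Since $z$ is good for $G$, \eqref{eq:proj} gives $G'\in X$ with
\[
b^z_n\in G'\quad\text{and}\quad G'\cap\bB_\alpha=G\cap\bB_\alpha.
\]
Now $\pi_\beta(r)=\pi_\alpha(r)\in G'$, so \eqref{eq:proj} gives $G''\in X$ with
\[
r\in G''\quad\text{and}\quad G''\cap\bB_\beta=G'\cap\bB_\beta.
\]
By the choice of $(G,n)$, we have $\alpha_{n+1}(G'')\leq\beta$. Hence $u_{n+1}(G'')$ lies in $\bB_\beta$, and so belongs to $G'$ as well as to $G''$. It decides $I_n(\dot G)$, so $z\in I_n(G')=I_n(G'')$. Thus $G''$ contains both $r$ and $b^z_n$, a contradiction.
\end{proof}

For countable supports we use the Properness Extension Lemma of Shelah, in the form given in \cite[Lemma 2.8]{Abr}. Let $\theta$ be a sufficiently large regular cardinal, let $\cN\prec H(\theta)$ be countable and contain the iteration, and let $\alpha<\beta\leq\delta$ be in $\cN$. Suppose that $q\in\bP_\alpha$ is $\cN$-generic, and that $\dot r$ is a $\bP_\alpha$-name such that $q$ forces $\dot r\in\bP_\beta\cap\cN$ and $\dot r\res\alpha\in\dot G_\alpha$. The lemma provides an $\cN$-generic $q'\in\bP_\beta$ with $q'\res\alpha=q$ which forces $\dot r\in\dot G_\beta$.

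\begin{theorem}\label{thm:cs}
In case (3) of Theorem \ref{thm:main}, $\bB$ has the marker property.
\end{theorem}

\begin{proof}
Let $(H_n)$ and $p\in\bP$ be given. We work in $M$ and take $\lambda=\omega$, so that $D$ is countable. For each $n\in\omega$, $\alpha<\delta$ and $r\in\bP$, apply Lemma \ref{lem:cake} to $H_n$ and a maximal antichain below $r$ whose members decide the $H_n$-degree of $\dot G$, with $\bA_u=\bB_\alpha$ for all $u$. Call the results $I_{n,\alpha,r}$ and $b^z_{n,\alpha,r}$.

Let $\cN\prec H(\theta)$ be countable and contain $p$, the iteration, and this family of names. Fix $z\in\Lambda\setminus\cN$. List the members of $(\delta\times\bP)\cap\cN$ as $(\alpha_n,p_n)$, $n\in\omega$, each infinitely often, and put
\[
b_n=b^z_{n,\alpha_n,p_n}.
\]
Each $b_n$ is $H_n$-independent.

\begin{claim}\label{cl:cs}
Let $\alpha\in\delta\cap\cN$, and let $K$ be an $M$-generic filter for $\bB_\alpha$ containing an $\cN$-generic condition. If $r\in\bP\cap\cN$, $r\res\alpha\in K$ and $m\in\omega$, then there are $n\geq m$ and $r'\leq r$ in $\bP\cap\cN$ such that $r'\res\alpha\in K$ and $r'\leq b_n$.
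\end{claim}

Choose $n\geq m$ with $(\alpha_n,p_n)=(\alpha,r)$. Since $\pi_\alpha(r)\in K$, some member $u$ of the antichain used for $(n,\alpha,r)$ has $\pi_\alpha(u)\in K$. Therefore the set
\[
\{w\in\Lambda:\pi_\alpha(b^w_{n,\alpha,r})\notin K\}
\]
is finite. It is an element of $\cN[K]\prec H(\theta)^{M[K]}$, so it is a subset of $\cN[K]\cap M=\cN$ and omits $z$. By \eqref{eq:proj}, there is $G\supseteq K$ in $X$ containing $b_n$, and hence $r$. Let $J=I_{n,\alpha,r}(G)$. Then $z\in J$, and $J\in\cN$ because $D\subseteq\cN$. Some $r'\leq r$ with $r'\res\alpha\in K$ forces $I_{n,\alpha,r}(\dot G)=J$, since there is one in $G$. By elementarity, there is one in $\bP\cap\cN[K]=\bP\cap\cN$. As $z\in J$, it lies below $b_n$. This proves the claim.

Let $0=\gamma_0<\gamma_1<\cdots$ be elements of $\delta\cap\cN$ which are cofinal in this set. We construct $\cN$-generic conditions $q_m\in\bP_{\gamma_m}$ and $\bP_{\gamma_m}$-names $\dot r_m$ such that
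\[
q_m\Vdash\text{``$\dot r_m\in\bP\cap\cN$ and $\dot r_m\res\gamma_m\in\dot G_{\gamma_m}$''.}
\]
Let $q_0$ be trivial and $\dot r_0=\check p$. By Claim \ref{cl:cs}, there is a $\bP_{\gamma_m}$-name $\dot r_{m+1}$ which $q_m$ forces to have the two displayed properties of $\dot r_m$, to extend $\dot r_m$, and to lie below $b_n$ for some $n\geq m$. The Properness Extension Lemma, applied to $\dot r_{m+1}\res\gamma_{m+1}$, gives $q_{m+1}$ with $q_{m+1}\res\gamma_m=q_m$. Let $q\in\bP$ be $\bigcup_mq_m$, extended trivially.

We check that $q\Vdash\dot r_m\in\dot G$. Suppose that $q'\leq q$ forces $\dot r_m=\check r$. Then $q'$ forces $r\res\gamma_j\in\dot G$ for every $j$, and $\supp(r)\subseteq\cN$. So for every $\xi<\delta$, $q'\res\xi$ forces $q'(\xi)$ and $r(\xi)$ to be compatible. Choosing names for common extensions on $\supp(q')\cup\supp(r)$ gives a condition below $q'$ and $r$, as required. Thus $q$ forces that $p\in\dot G$ and that $b_n\in\dot G$ for infinitely many $n$.
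\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Cases (2) and (3) follow from Theorems \ref{thm:criterion}, \ref{thm:fs} and \ref{thm:cs}. For (1), note that $\bQ\times\bC$ has the same completion as the finite support iteration of length $\omega$ which begins with $\bQ$ and then chooses one bit at each step. It is accessible because $\bQ$ is accessible and $\bC$ preserves $\omega_1$.
\end{proof}

\begin{corollary}
For every accessible $\bQ\in M$, the relations $\equiv^{\bQ\times\bC}_M$ and $\equiv^\bC_M$ are Borel isomorphic.
\end{corollary}

\begin{proof}
View the generics for $\bQ\times\bC$ as pairs $(G,c)$, with $c$ Cohen over $M[G]$. The maps $(G,c)\mapsto(G,i^\frown c)$, for $i=0,1$, are Borel injections with disjoint ranges which send each class into itself. So all classes are infinite and there is no invariant probability measure. For fixed $G$, the relation includes eventual equality on a comeager set of reals $c$, so it is not smooth. Up to Borel isomorphism, there is only one hyperfinite relation with these properties \cite[Theorem 9.1]{DJK}.
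\end{proof}

\section{A counterexample from large cardinals}

For Theorem \ref{thm:counter}, we find a model which is both a Cohen extension and a random extension. For a countable transitive model $W$, we regard $\equiv^\bR_W$ as a relation on the reals random over $W$. It is not hyperfinite \cite[Section 4]{Smy22}. The next lemma is a variant of the observation behind \cite[Corollary 5.4]{Chen}.

\begin{lemma}\label{lem:random}
Suppose that $G\in\mathrm{Gen}^\bP_M$ and $M[G]=W[r]$, where $W\supseteq M$ is a transitive model of $\mathsf{ZFC}$ and $r$ is random over $W$. Then $\equiv^\bR_W$ is Borel reducible to $\equiv^\bP_M$. In particular, $\equiv^\bP_M$ is not hyperfinite.
\end{lemma}

\begin{proof}
A model of $\mathsf{ZFC}$ between $M$ and $M[G]$ is itself a generic extension of $M$ \cite[Lemma 15.43]{Jech}, so write $W=M[K]$. Choose a $\bP$-name $\sigma\in M$ with $\sigma^G=(K,r)$, and a random forcing name $\tau\in W$ with $\tau^r=G$. Over $W$, some Borel set $E$ of positive measure forces that $\tau$ is a filter on $\bP$ meeting every dense set in $\mathcal P(\bP)^M$, and that $\sigma^\tau=(\check K,\dot r)$. For every $s\in E$ random over $W$, we then have $\tau^s\in\mathrm{Gen}^\bP_M$ and $M[\tau^s]=W[s]$.

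The finite modifications of members of $E$ form a conull set coded in $W$. So each real $s$ random over $W$ has a first finite modification $s'\in E$, in some fixed enumeration of the finite changes. The map $s\mapsto\tau^{s'}$ is the required Borel reduction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Work inside the given model. By Martin and Steel \cite{MS}, it satisfies $\mathbf\Pi^1_2$-determinacy. In particular, $L[y]$ has only countably many reals for each real $y$, so there are Cohen reals and random reals over $L[y]$. We use the standard cone argument for the models $L[w]$. Let
\begin{align*}
S_\bC&=\{w: w\equiv_Ty\oplus c\text{ for some $y$ and some $c$ Cohen over }L[y]\},\\
S_\bR&=\{w: w\equiv_Ty\oplus r\text{ for some $y$ and some $r$ random over }L[y]\}.
\end{align*}
Both sets are Turing invariant and cofinal in the Turing degrees. They are also $\mathbf\Pi^1_2$. Indeed, ``$a\in L[y]$'' is a $\Sigma^1_2$ relation on reals, so being Cohen or random over $L[y]$ is $\Pi^1_2$, and the quantifiers in the display can be replaced by quantifiers over Turing indices. By Martin's cone theorem \cite{Mar}, a determined, Turing invariant, cofinal set contains a cone. Hence there is $w\in S_\bC\cap S_\bR$, and the model $N=L[w]$ can be written as
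\[
N=L[y][c]=L[y'][r],
\]
with $c$ Cohen over $L[y]$ and $r$ random over $L[y']$.

Let $M=\mathrm{HOD}^N$. Seen from outside, all of these are countable transitive models of $\mathsf{ZFC}$. Since $N=L[w]$, Vop\v{e}nka's theorem \cite[Theorem 15.46]{Jech} shows that $N$ is a generic extension of $M$. Cohen and random forcing are weakly homogeneous, so $M\subseteq L[y]\cap L[y']$. The intermediate model $L[y]$ is then a generic extension of $M$ by some $\bQ\in M$, and $N=L[y][c]$ is a generic extension of $M$ by $\bQ\times\bC$. By Lemma \ref{lem:random} with $W=L[y']$, the relation $\equiv^{\bQ\times\bC}_M$ is not hyperfinite.
\end{proof}

\end{document}
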